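# A Short Proof of the Kernel Lower Bound for Pathwidth and Treewidth by a Modulator to a Clique

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bodlaender, Jansen, and Kratsch proved that, unless NP $\subseteq$ coNP/poly, neither PATHWIDTH nor TREEWIDTH has a polynomial kernel when parameterized by the vertex deletion distance to a clique, even on co-bipartite graphs. Their proof composes instances of CUTWIDTH on subcubic graphs and analyzes weighted elimination orderings.

We give a short proof that starts from CLIQUE and works directly with bags. We pad a co-bipartite graph so that the bag sizes of its natural path decompositions follow a downward parabola. Only the bag at the peak can be too large, and its size tells whether one of the inputs has a clique.

## 1 Introduction

A *kernel* for a parameterized problem is a polynomial-time algorithm that replaces an instance by an equivalent one, whose size and parameter are bounded by a function of the original parameter. The kernel is *polynomial* if this function is. For PATHWIDTH and TREEWIDTH, a natural parameter is the distance from the input to a class of graphs on which the problem is easy. This note concerns the class of complete graphs.

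> PATHWIDTH PARAMETERIZED BY A MODULATOR TO A SINGLE CLIQUE
> **Instance:** A graph $G$, a positive integer $k$, and a set $S \subseteq V(G)$ such that $G-S$ is complete.
> **Parameter:** $|S|$.
> **Question:** Is $\mathbf{pw}(G) \le k$?

The TREEWIDTH version asks whether $\mathbf{tw}(G)\le k$. Bodlaender, Jansen, and Kratsch [3] showed that neither problem has a polynomial kernel unless NP $\subseteq$ coNP/poly. The same then holds for modulators to any class containing the complete graphs, such as interval or cluster graphs.

Their proof, which also appears in [4], extends the reduction from CUTWIDTH of Arnborg, Corneil, and Proskurowski [1]. It groups subcubic inputs by degree sequence, bounds their number using an exponential-time algorithm, and builds a graph with weights of several orders of magnitude. Exchange arguments then bring an optimal elimination ordering into a normal form. Finally, the weights are removed, and the equality of pathwidth and treewidth on co-bipartite graphs is applied. Jansen [9] later used related methods to obtain a sparsification lower bound. Simpler NP-hardness proofs for TREEWIDTH have been given by Bodlaender et al. [2], starting from PATHWIDTH, and by Bonnet [6], starting from 3-SAT. These two reductions do not address kernelization, and Bonnet's produces three cliques rather than two.

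We prove the full theorem of [3] in two steps. First, one counting identity turns the question whether some $r$-element set contains $s$ members of a set family into a question about width (Section 3). The resulting modulator does not depend on the family. Second, we write the OR of many CLIQUE instances as one such question over a small universe (Section 4). The proof needs no weights, no elimination orderings, and no earlier hardness result for a width parameter. It uses only the NP-hardness of CLIQUE and the general cross-composition theorem, which [3] uses as well.

Several ingredients come from earlier work. Two cliques with blocks of twin vertices go back to [1], and the walk from a bag holding one clique to a bag holding the other is used in [2]. Vertices that stand for conjunctions of blocks appear in [6]. Selecting an instance by the binary digits of its index is done in [3]. Our padding resembles a classical device for CUTWIDTH, where superimposing a complete graph forces the widest cut to the middle of a layout. What we add is the padding behind identity (1) below, and the resulting direct route from CLIQUE.

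## 2 Preliminaries

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. A graph is *co-bipartite* if its vertices can be split into two cliques. A *tree decomposition* of $G$ is a tree whose nodes carry subsets of $V(G)$, called *bags*, such that:

- for each vertex, the nodes whose bags contain it form a nonempty subtree, and
- for each edge, some bag contains both endpoints.

Its *width* is the maximum bag size minus one. It is a *path decomposition* if the tree is a path. The minimum widths of the two kinds of decomposition are $\mathbf{tw}(G)$ and $\mathbf{pw}(G)$, so $\mathbf{tw}(G)\le\mathbf{pw}(G)$.

**Lemma 1 (Folklore).** *In a tree decomposition, every nonempty clique $W$ is contained in a bag.*

*Proof.* Root the tree, and let $x_v$ be the highest node whose bag contains $v$. Choose $v\in W$ with $x_v$ deepest. Any $w\in W$ shares a bag with $v$, say at node $y$. Both $x_v$ and $x_w$ lie on the path from $y$ to the root, so $x_v$ lies between $y$ and $x_w$. Hence the bag of $x_v$ contains $w$. □

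We use the following framework for kernel lower bounds.

**Definition 1 ([5]).** A *polynomial equivalence relation* is an equivalence relation on strings that is decidable in polynomial time and splits the strings of length at most $N$ into $N^{\mathcal O(1)}$ classes. A *cross-composition* of a language $L$ into a parameterized problem $Q$ consists of such a relation and a polynomial-time algorithm. Given equivalent strings $x_1,\dots,x_t$, the algorithm outputs an instance of $Q$ that is **yes** if and only if some $x_i$ is in $L$, and whose parameter is polynomially bounded in $\max_i|x_i|+\log t$.

**Theorem 1 ([5]).** *If a language that is NP-hard under Karp reductions cross-composes into $Q$, then $Q$ has no polynomial kernel unless NP $\subseteq$ coNP/poly.*

## 3 Encoding dense subsets

Let $U$ be a finite set, let $\mathcal H$ be a list of nonempty subsets of $U$, and let $r,s$ be positive integers with $r<|U|$. For $X\subseteq U$, let $h(X)$ count the members of $\mathcal H$ contained in $X$. We call $X$ *dense* if $|X|=r$ and $h(X)\ge s$.

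We build a co-bipartite graph $G^*$ from two disjoint cliques $A$ and $B$.

- The clique $B$ consists of disjoint *blocks* $B_u$, one for each $u\in U$, of $2rs$ vertices each.
- Every vertex $a$ of the clique $A$ has a nonempty *label* $L(a)\subseteq U$. For each member of $\mathcal H$ there is one vertex with that member as its label. For each ordered pair $(u,v)\in U\times U$, including $u=v$, there are $s$ *padding vertices* with label $\{u,v\}$.
- A vertex $a\in A$ is adjacent to all of $B_u$ if $u\in L(a)$, and to none of $B_u$ otherwise.

For $X\subseteq U$ let $A(X):=\{a\in A\mid L(a)\not\subseteq X\}$, so that $|A(X)|=|A|-s|X|^2-h(X)$. Put $M:=|A|+2rs+r^2s$. Completing the square gives

$$2rs\,(|X|+1)+|A(X)| \;=\; M-s\,(|X|-r)^2-h(X). \tag{1}$$

The left side is the size of a bag made of $|X|+1$ blocks and the set $A(X)$. The right side exceeds $M-s$ exactly when $|X|=r$ and $h(X)<s$. We therefore set $k:=M-s-1$.

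**Lemma 2.** *The following are equivalent:* (a) *there is a dense set;* (b) $\mathbf{pw}(G^*)\le k$; (c) $\mathbf{tw}(G^*)\le k$.

*Proof.* **(a) ⇒ (b).** List $U$ as $u_1,\dots,u_m$, starting with the $r$ elements of a dense set. For $0\le j<m$ define

$$X_j:=\{u_1,\dots,u_j\},\qquad Y_j:=A(X_j)\cup B_{u_1}\cup\dots\cup B_{u_{j+1}}.$$

We have $A\subseteq Y_0$ because labels are nonempty, and $B\subseteq Y_{m-1}$. Each vertex of $A$ occupies an initial segment of the sequence $(Y_0,\dots,Y_{m-1})$, and each vertex of $B$ occupies a final segment. If $a\in A$ is adjacent to the block $B_{u_{j+1}}$, then $u_{j+1}\in L(a)\setminus X_j$, so $Y_j$ contains both $a$ and that block. Thus the sequence is a path decomposition.

By (1), $|Y_j|=M-s(j-r)^2-h(X_j)$. This is at most $M-s$: for $j\ne r$ because $(j-r)^2\ge1$, and for $j=r$ because $X_r$ is dense.

**(b) ⇒ (c).** This follows from $\mathbf{tw}(G^*)\le\mathbf{pw}(G^*)$.

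**(c) ⇒ (a).** Take a tree decomposition with bags of size at most $M-s$. By Lemma 1, some bag contains $A$ and some bag contains $B$. Attach a leaf with bag exactly $A$ to the former. Let $Z_0=A,Z_1,\dots,Z_p\supseteq B$ be the bags on the path from this leaf to the latter.

The bag $Z_0$ contains no block, and $Z_p$ contains $|U|>r$ blocks. Hence there is an $i\geq 1$ such that $Z_{i-1}$ contains at most $r$ whole blocks and $Z_i$ contains at least $r+1$. Choose an $r$-element set $X\subseteq U$ that includes every $u$ with $B_u\subseteq Z_{i-1}$.

We show that $A(X)\subseteq Z_i$. Let $a\in A(X)$. Pick $u\in L(a)\setminus X$, and then $b\in B_u\setminus Z_{i-1}$. The tree edge between $Z_{i-1}$ and $Z_i$ splits the tree into two sides. Since $b$ lies in $Z_p$ but not in $Z_{i-1}$, it occurs only on the side of $Z_i$. Its neighbor $a$ must therefore occur on that side as well. But $a$ also lies in $Z_0$, on the other side, so $a\in Z_i$.

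Thus $Z_i$ contains $r+1$ blocks and $A(X)$. By (1), $M-s\ge|Z_i|\ge M-h(X)$. Hence $h(X)\ge s$, and $X$ is dense. □

## 4 Lower bound: Composing instances of Clique

The set $B$ is a modulator to the clique $A$, and it has $2rs|U|$ vertices however long $\mathcal H$ is. So we can afford to put the edges of all input graphs into $\mathcal H$. We start from the following NP-complete problem [10].

> CLIQUE
> **Instance:** A graph $G$ on vertex set $[n]$, given by its adjacency matrix, and an integer $q$ with $2\le q\le n$.
> **Question:** Does $G$ have a clique on $q$ vertices?

**Theorem 2 (Bodlaender, Jansen, and Kratsch [3]).** *Unless NP $\subseteq$ coNP/poly, neither* PATHWIDTH *nor* TREEWIDTH *has a polynomial kernel when parameterized by a modulator to a single clique. This remains true on co-bipartite graphs.*

*Proof.* We cross-compose CLIQUE into both problems. Two instances are equivalent if they have the same $n$ and the same $q$. Malformed strings form one more class, for which we output a fixed **no**-instance. This is a polynomial equivalence relation.

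Let $(G_1,q),\dots,(G_t,q)$ be instances on vertex set $[n]$. Put $d:=\lfloor\log_2t\rfloor+1$, and let $i_1,\dots,i_d$ be the binary digits of $i\in[t]$. Let $U$ be the disjoint union of $[n]$ and $[d]\times\{0,1\}\times[q]$. Instance $i$ receives the *tag*

$$T_i:=\{(j,i_j,c)\mid j\in[d],\ c\in[q]\},$$

which records each digit of $i$ a total of $q$ times. Thus $|T_i|=dq$, and $|T_i\cup T_{i'}|\ge dq+q$ whenever $i\ne i'$. Regarding edges as two-element subsets of $[n]$, define

$$\mathcal H:=\{e\cup T_i\mid i\in[t],\ e\in E(G_i)\},\qquad r:=dq+q,\qquad s:=\binom q2.$$

Note that $s\ge 1$ and $r<n+2dq=|U|$.

*Claim.* There is a dense set if and only if some $G_i$ has a clique on $q$ vertices.

*Proof.* If $C$ is such a clique in $G_i$, then $C\cup T_i$ is dense. Conversely, let $X$ be dense. Two members of $\mathcal H$ with different tags together have at least $dq+q+2>r$ elements. So all members contained in $X$ have the same tag $T_i$. They yield $\binom q2$ distinct edges of $G_i$ inside $X\setminus T_i$. This set has only $q$ elements, so it is a clique of $G_i$. □

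Build $G^*$ and $k$ from $(U,\mathcal H,r,s)$ as in Section 3, and output $(G^*,k,B)$. By the claim and Lemma 2, this is a **yes**-instance of either problem exactly when some input is a **yes**-instance. The parameter is $|B|=2rs|U|=\mathcal O(n^4d^2)$, which is polynomial in $n+\log t$. Since also $|A|\le tn^2+s|U|^2$, the construction takes polynomial time. The graph $G^*$ is co-bipartite, and Theorem 1 completes the proof. □

## 5 Conclusions

We have obtained the lower bound of [3] from CLIQUE by a single construction that serves both width parameters. The padding vertices remove the need to reason about entire orderings, since only one bag matters, and that bag corresponds to an unordered set. As Lemma 2 allows an arbitrary set family, other choices of $\mathcal H$ give further lower bounds. Appendix A, which is not needed for Theorem 2, gives an example concerning Turing kernels.

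## A Hardness for WK[1]

Hermelin et al. [7] introduced the class WK[1] and conjectured that problems hard for it have no polynomial Turing kernels. Hardness here refers to polynomial-time many-one reductions that increase the parameter at most polynomially. They proved that CLIQUE parameterized by $q\log n$ is WK[1]-complete. We reduce from this problem, replacing the tags by the codes of Kautz and Singleton [8].

**Proposition 1.** *Both problems of Theorem 2 are* WK[1]*-hard, even on co-bipartite graphs.*

*Proof.* Let $(G,q)$ be an instance on $[n]$, and put $d:=\lfloor\log_2n\rfloor+1$. By Bertrand's postulate there is a prime $p$ with $q^2d<p\le2q^2d$. Let $U:=\mathbb F_p^2$. For $v\in[n]$, let $T_v\subseteq U$ be the graph of the polynomial of degree less than $d$ whose coefficients are the binary digits of $v$. Each $T_v$ has $p$ elements, and any two of these sets share fewer than $d$ elements. So any $q+1$ of them cover at least $(q+1)p-\binom{q+1}{2}d>qp$ elements.

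Let $\mathcal H$ list the set $T_u\cup T_v$ for each edge $\{u,v\}$ of $G$, and put $r:=qp<|U|$ and $s:=\binom q2$. An $r$-element set contains at most $q$ of the sets $T_v$, and any $q$ of them fit into some $r$-element set. Hence a dense set exists if and only if $G$ has a clique on $q$ vertices. Lemma 2 gives an equivalent instance of either problem in polynomial time, with parameter $2rs|U|=(q\log n)^{\mathcal O(1)}$. □
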